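# Projective covers of staggered sheaves: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar's main theorem on staggered sheaves says that every simple object has a canonical projective cover and injective hull. We show that this is false as stated, already on ℙ¹. We then give a short proof that covers and hulls exist exactly when the Ext¹-quiver is locally finite, and we verify this condition for torus actions and for flag varieties graded by a single cocharacter. The proof uses neither the purity theorem nor the decomposition theorem.

## 1. Introduction

Let a linear algebraic group $G$ act with $n$ orbits on a scheme $X$ of finite type over an algebraically closed field $\Bbbk$. As in [A], assume that there are enough equivariant locally free sheaves, and fix a recessed split $s$-structure and an arbitrary perversity $r$. Let $\mathcal M$ be the category of staggered sheaves. The main theorem of [A] is the following.

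> **[A, Theorem 8.1].** Every simple object of $\mathcal M$ admits a canonical projective cover and a canonical injective hull.

There "canonical" rests on the assertion that a simple object occurs only once in its cover or hull, which is then unique up to unique isomorphism.

**This statement is false under these hypotheses, so it cannot be proved at its stated strength.** We give counterexamples, and we prove existence under a condition that is both necessary and sufficient.

### Previous work

Achar's argument is the only one I know for staggered sheaves. It constructs standard objects, proves an embedding theorem for closed subschemes, and describes the standard objects using the purity and decomposition theorems of [AT2]. It then adapts [BGS, Theorem 3.2.1], with eight auxiliary objects, seven exact sequences and an analysis of $\operatorname{Ext}^2$.

For categories with finitely many simple objects, there are general existence results due to Gabriel [G], Ringel (see [BGS, §3.2]), Cipriani–Woolf [CW] and Wiggins [W]. The category $\mathcal M$ usually has infinitely many. Achar suggests in [A, Remark 8.3] that Ringel's argument could be adapted.

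### Results

Let $\Sigma$ be any set of isomorphism classes of simple objects, and let $\mathcal M_\Sigma$ be the Serre subcategory they generate. Taking all simple objects gives $\mathcal M$ itself. Let $Q_\Sigma$ be the quiver with vertex set $\Sigma$ and
$$e(L,S)=\dim\operatorname{Ext}^1(L,S)$$
arrows from $L$ to $S$. Call it *locally finite* if each vertex meets only finitely many arrows.

**Theorem 1.**

**(a)** Every simple object of $\mathcal M_\Sigma$ has a projective cover and an injective hull in $\mathcal M_\Sigma$ if and only if $Q_\Sigma$ is locally finite.

**(b)** For every perversity, $Q_\Sigma$ is locally finite in each of these cases:

1. $\Sigma$ is finite.
2. $G$ is diagonalizable and $X$ is separated.
3. $G$ is connected solvable, every orbit contains a fixed point of a maximal torus $T$, and one cocharacter of $T$ defines the steps at all these points.

**(c)** If $Q_\Sigma$ is locally finite and no oriented cycle passes through $L$, then $L$ occurs exactly once in its cover and in its hull. Both are then unique up to unique isomorphism.

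Cases 2 and 3 cover the two families of examples cited in [A]: toric varieties [T], and flag varieties with the cocharacter $-2\rho$ on every cell [AS]. Case 2 also contains the example in [A, §9].

Part (c) applies whenever $\operatorname{Ext}^1$ strictly lowers some numerical weight. This is the consequence of skew purity that [A] takes as an input. Wherever that input is valid and covers exist, we therefore recover canonicity.

**Theorem 2.** Under the hypotheses of [A], over any algebraically closed field:

**(a)** There is an example on $\mathbb P^1$ in which one simple object has no projective cover and another has no injective hull.

**(b)** There is a toric example on $\mathbb A^4$ in which a simple object occurs at least twice in its projective cover. That cover is not unique up to unique isomorphism.

The idea behind Theorem 1(a) is that **every staggered sheaf has Loewy length at most $2^n-1$**. Local finiteness then bounds the length of the objects with a given simple top, and a longest such object is projective.

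The last step is classical, in the manner of Gabriel and Ringel. The construction of standard objects by lowering the perversity is Achar's, and we reprove their properties. The new contributions are the reduction to the Loewy bound for staggered sheaves, the finiteness arguments in §4, and the counterexamples. No result proved in [A] is assumed.

## 2. Background

All sheaves are equivariant and all subschemes are invariant. Write $D=D^b\mathrm{Coh}^G(X)$ and $\partial C=\overline C\smallsetminus C$.

**Steps.** The $s$-structure assigns an integer, the *step*, to each irreducible bundle on an orbit $C$. Let $\mathcal C_{\le v}$ consist of the bundles whose composition factors have step at most $v$. Let $\mathcal C_{\ge v}$ consist of those with no nonzero subbundle in $\mathcal C_{\le v-1}$. The axioms [AT2, §2.2] give
$$\mathcal C_{\le u}\otimes\mathcal C_{\le v}\subset\mathcal C_{\le u+v},\qquad \mathcal C_{\ge u}\otimes\mathcal C_{\ge v}\subset\mathcal C_{\ge u+v}.$$
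*Recessed* means that each conormal bundle lies in $\mathcal C_{\le-1}$. *Split* means that, on each orbit, irreducible bundles of equal step have no nonsplit extensions.

**The $t$-structure.** For a complex on $C$, a composition factor of step $v$ in its $j$th cohomology sheaf has *staggered degree* $j+v-r(C)$. Let $i_C\colon C\to X$ be the inclusion. Then:

- $F\in{}^rD^{\le0}$ if every *stalk* $Li_C^*F$ lies in staggered degrees $\le0$.
- $F\in{}^rD^{\ge0}$ if every *costalk* $Ri_C^!F$ lies in staggered degrees $\ge0$.

We use four foundational facts. The first three are from [AT1, §8]; see also [AT2, §2.5] and [A2, §§3–4]. The fourth is [B, Corollary 2].

**(F1)** For every integer-valued function $r$ on orbits, this is a bounded $t$-structure, and its heart $\mathcal M$ has finite length. Open restriction and closed pushforward are $t$-exact.

**(F2)** The simple objects are indexed by pairs $(C,V)$, with $V$ an irreducible bundle on $C$. Put $d_V=\operatorname{step}V-r(C)$. There is a unique extension of $V[d_V]$ to $\overline C$ whose stalks on $\partial C$ lie in staggered degrees $\le-1$ and whose costalks there lie in staggered degrees $\ge1$. Its pushforward to $X$ is the simple object $IC(C,V)$.

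**(F3)** Serre–Grothendieck duality is a support-preserving antiequivalence from $\mathcal M$ to the heart for another perversity.

**(F4)** Let $U$ be open and let $F,F'\in D$. Any isomorphism $F|_U\cong F'|_U$ is induced by morphisms $F\to E\leftarrow F'$ in $D$ that are isomorphisms over $U$.

Simple objects have endomorphism ring $\Bbbk$, because the division algebra $\operatorname{End}IC(C,V)$ embeds by restriction in $\operatorname{End}V=\Bbbk$.

In a finite-length category, the *top* of $F$ is its largest semisimple quotient $F/\operatorname{rad}F$. The *Loewy length* is the least $m$ with $\operatorname{rad}^mF=0$. It does not increase on subquotients and is subadditive in extensions.

## 3. Proof of Theorem 1(a) and (c)

**Lemma 3.** If $C$ is a closed orbit, then $\operatorname{Ext}^1_{\mathcal M}(IC(C,V),IC(C,W))=0$.

*Proof.* Let $v,w$ be the steps of $V,W$. The group is the coherent Ext group $\operatorname{Ext}_X^m(V,W)$, where $m=1+w-v$. If $m\le0$, then $V\not\cong W$ and the group vanishes.

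We next show that $\operatorname{Ext}_X^1(V,W)=0$ whenever $w\ge v$. Consider $0\to W\to E\to V\to0$, and let $J$ be the ideal of $C$. The multiplication map $J/J^2\otimes V\to W$ is zero, because its source lies in $\mathcal C_{\le v-1}$. So $E$ is a bundle on $C$, of rank $N$, say.

If $w=v$, the sequence splits by hypothesis. If $w>v$ and it does not split, then $E\in\mathcal C_{\ge w}$, so $\det E\subset E^{\otimes N}$ has step at least $Nw$. This is impossible, since $\det V\otimes\det W$ has step less than $Nw$.

It remains to treat $m\ge2$, where $w>v$. A coherent sheaf $E$ supported set-theoretically on $C$ has finite length. By the vanishing just proved, it has a composition series whose steps weakly increase from the bottom. Hence its largest subsheaf $\sigma E$ with steps $\le v$ contains all its composition factors of step $\le v$. The functor $\sigma$ is left exact, and so exact by counting lengths.

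Represent a class in $\operatorname{Ext}^m_X(V,W)$ by
$$0\to W\to E_m\to\dots\to E_1\to V\to0.$$
We may assume that every $E_i$ is supported on $C$. Indeed, Artin–Rees gives $W\cap J^aE_m=0$ for large $a$. Divide out $J^aE_m$ and its image in $E_{m-1}$, and continue to the right. Now apply $\sigma$. Since $\sigma W=0$ and $\sigma V=V$, the class comes from $\operatorname{Ext}_X^m(V,0)=0$. ∎

**Proposition 4.** Let $L=IC(C,V)$. There is an exact sequence
$$0\to K\to M(C,V)\to L\to0$$
in $\mathcal M$ such that $K$ is supported on $\partial C$, the top of $M(C,V)$ is $L$, and
$$\operatorname{Ext}^1(M(C,V),IC(C',W))=0\qquad\text{whenever } C\not\subset\partial C'.$$

*Proof.* Let $r_j$ be the perversity equal to $r$ on $C$ and to $r-j$ elsewhere. Let $M=M(C,V)$ be the IC object of $(C,V)$ for the perversity $r_1$. By (F1) and (F2),
$$M\in{}^{r_2}D^{\le0}\cap{}^rD^{\ge0}\subset\mathcal M.$$

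Let $S=IC(C',W)$. If $C\not\subset\overline{C'}$, then $r_2=r-2$ on $\overline{C'}$, so $S\in{}^{r_2}D^{\ge2}$. Therefore
$$\operatorname{Hom}(M,S)=\operatorname{Ext}^1(M,S)=0.\tag{1}$$
By induction on length, (1) also holds for every staggered sheaf $S$ supported on $\partial C$.

The objects $M$ and $L$ agree on $U=X\smallsetminus\partial C$. So $L$ occurs once in $M$, and all other composition factors are supported on $\partial C$. By (1), none of the others is a quotient of $M$. This gives the exact sequence and the top.

Finally, let $C'=C$ and consider an extension $0\to S\to E\xrightarrow{q}M\to0$. By Lemma 3 it splits over $U$. Applying (F4) to $E|_U\cong(S\oplus M)|_U$ gives maps
$$E\xrightarrow{\,a\,}E'\xleftarrow{\,b\,}M$$
such that $a|_U$ is invertible and $(a|_U)^{-1}b|_U$ is a section of $q|_U$.

Replace $E'$ by its zeroth staggered cohomology. The kernel and cokernel of $a$ are supported on $\partial C$, so (1) gives a map $s\colon M\to E$ with $as=b$. The image of $qs-\mathrm{id}_M$ is supported on $\partial C$, and is therefore zero by (1). So the extension splits. ∎

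Proposition 4 and its dual also reprove, in full generality, that $\mathcal M$ is quasi-hereditary [A, Theorem 5.4].

**Corollary 5.** Every staggered sheaf has Loewy length at most $2^n-1$.

*Proof.* Number the orbits so that each union $C_1\cup\dots\cup C_i$ is closed. Let $\mathcal M_i$ consist of the staggered sheaves supported on this union, and let $\ell_i$ be the supremum of their Loewy lengths. Thus $\ell_0=0$.

By Proposition 4, $M(C_i,V)$ is the projective cover of $IC(C_i,V)$ in $\mathcal M_i$, and its Loewy length is at most $1+\ell_{i-1}$. Given $F\in\mathcal M_i$, let $F'\subset F$ be the sum of the images of all maps from the objects $M(C_i,V)$. Then $F'$ has Loewy length at most $1+\ell_{i-1}$.

By projectivity, $F/F'$ receives no nonzero map from any $M(C_i,V)$. It therefore has no composition factor $IC(C_i,V)$, so it lies in $\mathcal M_{i-1}$. Hence $\ell_i\le2\ell_{i-1}+1$. ∎

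### Proof of Theorem 1(a)

We show that all simple objects have projective covers if and only if finitely many arrows leave each vertex. The same argument in the opposite category treats injective hulls and incoming arrows.

*Necessity.* Let $P\to L$ be a projective cover with kernel $R$. Then $\operatorname{Hom}(R,S)$ surjects onto $\operatorname{Ext}^1(L,S)$ for every $S\in\Sigma$. So $\sum_S e(L,S)$ is at most the length of $R$.

*Sufficiency.* Let $F\in\mathcal M_\Sigma$ have top $L$, and put $F_i=\operatorname{rad}^iF/\operatorname{rad}^{i+1}F$. Every map from $\operatorname{rad}^iF$ to a simple object $S$ kills $\operatorname{rad}^{i+1}F$. So the connecting map
$$\operatorname{Hom}(\operatorname{rad}^{i+1}F,S)\longrightarrow\operatorname{Ext}^1(F_i,S)$$
is injective. In other words, $[F_{i+1}:S]\le\sum_{S'}[F_i:S']\,e(S',S)$. Induction and Corollary 5 give
$$[F:S]\ \le\ \#\{\text{paths of length}<2^n-1\text{ from }L\text{ to }S\text{ in }Q_\Sigma\}.\tag{2}$$
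Only finitely many such paths start at $L$. We may therefore choose an object $P\in\mathcal M_\Sigma$ of greatest length among those with top $L$.

Let $E\to P$ be an epimorphism in $\mathcal M_\Sigma$. Choose a minimal subobject $E'\subset E$ for which $E'\to P\to L$ is nonzero. By minimality, $E'$ has top $L$. Its image is not contained in the unique maximal subobject of $P$, so $E'\to P$ is onto. By the choice of $P$, it is an isomorphism.

Thus every epimorphism onto $P$ splits, and $P$ is a projective cover of $L$. ∎

### Proof of Theorem 1(c)

The only path from $L$ to $L$ is the trivial one, so (2) gives $[P:L]=1$. If $P'$ is another projective cover, then $\dim\operatorname{Hom}(P',P)=[P:L]=1$. Hence exactly one map $P'\to P$ is compatible with the maps to $L$, and it is an isomorphism. The argument for hulls is dual. ∎

## 4. Proof of Theorem 1(b)

Write $L=IC(C,V)$ and $S=IC(C',W)$. Proposition 4 gives
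$$\operatorname{Ext}^1(L,S)\cong\operatorname{Hom}(K,S)\qquad\text{if } C\not\subset\partial C'.\tag{3}$$
Since $K$ has finite length, (3) and its dual yield two bounds.

- **(α)** For fixed $L$, the sum of $e(L,S)$ over all $S$ with $C\not\subset\partial C'$ is finite.
- **(β)** For fixed $S$, the sum of $e(L,S)$ over all $L$ with $C'\not\subset\partial C$ is finite.

**Case 1.** Every pair $(L,S)$ falls under (α) or (β), so every $e(L,S)$ is finite.

The hypotheses of cases 2 and 3 do not involve $r$. By (F3), it is enough to count the arrows entering a fixed $S$. By (β), it is then enough to prove, for each orbit $C$ with $C'\subset\partial C$, that
$$\sum_V e(IC(C,V),S)<\infty.\tag{4}$$

**Case 2.** Let $H$ be the stabilizer group scheme of a point of $C$. The irreducible bundles $V$ correspond to the characters of $H$. Since $G$ is commutative and $X$ is separated, $H$ acts trivially on $\overline C$. The derived category of $\overline C$, and with it the staggered heart, is therefore a direct sum of subcategories indexed by these characters.

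The object $M(C,V)$ is indecomposable and comes from $\overline C$. So it and its composition factors come from the summand indexed by $V$. If a term of (4) is nonzero, then (3) shows that $S$ is such a factor. Then $H$ acts on $W$ by the character $V$. Hence at most one term of (4) is nonzero.

**Case 3.** The stabilizer of a $T$-fixed point is the semidirect product of $T$ and a unipotent group scheme. So on every orbit the irreducible bundles are the pairwise nonisomorphic bundles $\mathcal O\otimes\lambda$, with $\lambda$ a character of $G$.

Let $\xi$ be the given cocharacter. The functor $F\mapsto(F\otimes\lambda)[\langle\xi,\lambda\rangle]$ preserves staggered degrees, so it is an autoequivalence of $\mathcal M$. It sends $IC(C,\mu)$ to $IC(C,\mu+\lambda)$. Therefore
$$\sum_\lambda e\bigl(IC(C,\lambda),IC(C',\mu)\bigr)=\sum_\lambda e\bigl(IC(C,0),IC(C',\mu-\lambda)\bigr),$$
which is finite by (α). ∎

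## 5. Proof of Theorem 2

In the examples, each stabilizer is a torus times a unipotent group. We define steps by a cocharacter of that torus which is negative on the unipotent radical and on the conormal space. By the gluing theorem [AS, Theorem 1.1], any such choices define a recessed split $s$-structure. No compatibility between the orbits is required. These are exactly the data in [A2, §3.2].

For an orbit of codimension $c$ in a smooth variety, with normal bundle $N_C$, we use the standard formula
$$Ri_C^!F\cong Li_C^*F\otimes\det N_C[-c].\tag{5}$$

### 5.1. Covers and hulls need not exist

Let $G=\{z\mapsto az+b\}$ act on $\mathbb P^1$, with orbits $\mathbb A^1$ and $\infty$. Let $\chi=a^{-1}$ be the character of the tangent line at $\infty$.

- At $\infty$, give $\chi^m$ step $m$. The conormal line and the Lie algebra of the unipotent radical both have weight $\chi^{-1}$, of step $-1$.
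- On $\mathbb A^1$ the stabilizer is $\mathbb G_m$, and the irreducible bundles are the pairwise nonisomorphic bundles $\mathcal O\otimes\chi^m$. Give them all step $0$. There is no unipotent radical or conormal space to check.

Take $r=0$. For $m\in\mathbb Z$, put
$$N_m=\mathcal O(-m\infty)\otimes\chi^m,\qquad L_m=N_m(-\infty).$$
The fibre of $N_m$ at $\infty$ is the trivial character. So the stalk of $L_m$ there is $\chi^{-1}$, and by (5) its costalk is $\Bbbk[-1]$. These have staggered degrees $-1$ and $1$. By (F2), the objects $L_m=IC(\mathbb A^1,\chi^m)$ are simple and pairwise nonisomorphic.

The skyscraper $S=\Bbbk_\infty$ with trivial character is also a simple staggered sheaf. For every $m$, the sequence
$$0\to L_m\to N_m\to S\to0$$
is exact in $\mathcal M$. It does not split, because $N_m$ is torsion-free. If $S$ had a projective cover $P\to S$, its kernel would map onto every $L_m$. This contradicts finite length.

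Similarly, $S'=(\Bbbk_\infty\otimes\chi^{-1})[-1]$ is simple, and
$$\operatorname{Ext}^1(L_m,S')=\operatorname{Hom}(L_m,\Bbbk_\infty\otimes\chi^{-1})\ne0$$
for all $m$. So $S'$ has no injective hull. This proves Theorem 2(a). ∎

The choice $r=0$ is immaterial. Tensoring by $\chi^{r(\infty)-r(\mathbb A^1)}$ and shifting by $[-r(\mathbb A^1)]$ carries the example to any perversity.

**The gap in [A].** This example contradicts the finiteness claim [A, Theorem 7.6]. Its proof represents every Ext class by a chain map out of one fixed locally free resolution, but locally free sheaves need not be projective. Here the terms of the resolution $\mathcal O(-\infty)\to\mathcal O$ of $S$ have no nonzero equivariant maps to $L_m$ when $m\ne0$.

### 5.2. Regular cocharacters do not help

The failure is not caused by using the zero cocharacter. Let the upper triangular subgroup of $SL_3$ act on $\mathbb P^2$, with orbits $C_i=G[e_i]$. Give a torus character $\lambda$ the steps
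$$\lambda_3-\lambda_1,\qquad\lambda_3-\lambda_2,\qquad\lambda_2-\lambda_3$$
on $C_1,C_2,C_3$ respectively. All three cocharacters are regular. As required, the first is negative on all positive roots, the second on $\epsilon_1-\epsilon_3$ and $\epsilon_2-\epsilon_3$, and the third on $\epsilon_1-\epsilon_2$. Take $r(C_2)=1$ and $r=0$ elsewhere.

The local coordinates $x=z_2/z_1$ and $y=z_3/z_1$ at $C_1$ have steps $-1$ and $-2$. The character $\eta=(-2,1,1)$ is inverse to the weight of $xy$, and has steps $3,0,0$. Let $I_j$ be the $G$-stable ideal, cosupported at $C_1$, generated by the $x^ay^b$ with $a+2b\ge j$. For $t\ge0$, put $L_t=I_{3t+1}\otimes\eta^t$.

On $C_2$, the stalk and costalk of $L_t$ have staggered degrees $-1$ and $2$. At $C_1$, its generators and syzygies have steps $\le-1$, so its stalk lies in degrees $\le-1$. Its costalk there lies in degrees $\ge1$, because $(\mathcal O/I_{3t+1})\otimes\eta^t$ has steps $\ge0$ and the costalk of $\mathcal O\otimes\eta^t$ has degree $3t+5$. So $L_t=IC(C_3,\eta^t)$.

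Adjoining $x^ty^t\otimes\eta^t$ to $L_t$ gives a torsion-free extension of the trivial skyscraper at $C_1$ by $L_t$. As before, that skyscraper has no projective cover.

### 5.3. Covers need not be canonical

Let $\mathbb G_m^4$ act on $\mathbb A^4=\operatorname{Spec}\Bbbk[w,x,y,z]$, and identify characters with Laurent monomials. On each orbit, give a monomial the step equal to minus its degree in the variables that vanish there.

Let $I=(wx,wy,wz,xyz)$, with zero set $Y$. Set:

- $r=2$ at the origin;
- $r=0$ on the open orbit and on the other orbits in $Y$;
- $r=1$ on the remaining orbits.

To resolve $I$, combine the Koszul resolution of $w(x,y,z)$ with the resolution of $I/w(x,y,z)$, which is cyclic with annihilator $(w)$. The result is a minimal free resolution with generators of the following weights.

| Homological degree | Weights |
|---|---|
| 0 | $wx,\ wy,\ wz,\ xyz$ |
| 1 | $wxy,\ wxz,\ wyz,\ wxyz$ |
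| 2 | $wxyz$ |

Consider a non-open orbit of codimension $c$. If it is not in $Y$, then $I=\mathcal O$ near it, so the stalk and costalk have staggered degrees $-1$ and $2c-1$.

If the orbit is in $Y$, every monomial in the table vanishes on it, so the stalk lies in staggered degrees $\le-1$. The monomials are squarefree, so by (5) the costalk has steps $\ge0$. The costalk also lies in cohomological degrees $\ge1$, because $I$ is torsion-free. By (F2), $I$ is a simple staggered sheaf away from the origin.

At the origin, (5) and the table show that the costalk lies in staggered degrees $\ge0$. Its degree $0$ part is $S=\Bbbk[-2]$, and its degree $1$ part is $S[-1]$. Thus $I\in\mathcal M$. By adjunction, $S$ is the only simple subobject of $I$ supported at the origin, and $\operatorname{Ext}^1(S,I)\ne0$.

In fact $S$ is the only simple subobject of $I$. Any other would agree with $I$ away from the origin. It would leave a nonzero quotient supported at the origin, which the stalk bound forbids.

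Choose a nonsplit extension $0\to I\to E\to S\to0$. By Theorem 1, $S$ has a projective cover $P$, and the map $P\to S$ lifts to $E$. The image of the lift meets $I$ nontrivially, since the extension does not split. So it contains the subobject $S\subset I$. It also maps onto $E/I=S$. Hence
$$\dim\operatorname{End}P=[P:S]\ge2.$$
There is therefore a nonzero map $u\colon P\to\operatorname{rad}P$, and $1+u$ is a nontrivial automorphism of the cover $P\to S$. This proves Theorem 2(b). ∎

By Theorem 1(c), the quiver in this example has an oriented cycle. So the rule that $\operatorname{Ext}^1$ lowers skew degree cannot hold for every perversity, as it is used in [A]. None of our proofs depends on it.
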